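# Exact Error Thresholds for Stability of Optimal Adaptive Control under Approximate Value Iteration

Claude

*Autonomous unpublished manuscript*

*Abstract*—Value iteration started from an admissible policy is considered, where the error of each iteration is at most $c$ times the state cost and the initial value function is at most $\gamma$ times the state cost. The greedy policies, whether fixed or evolving, are guaranteed to be stabilizing if and only if $c\le 1/(2\gamma-1)$. A region of attraction and the best possible decay rate and cost bound are obtained. For smooth problems, the exact threshold for local stability is $1/\sqrt{\gamma}$. The dependence on $\gamma$ is then removed: the policy that is greedy for the pointwise minimum of the computed value functions is stabilizing for every $c<1$. An exact threshold is also found for a controller that cycles through finitely many policies.

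## I. INTRODUCTION

Value iteration (VI) is a basic learning scheme of adaptive dynamic programming. When it is started from the value function of an admissible policy, its intermediate policies are stabilizing, so they can operate the system while learning continues [2]. In practice each value function is represented by an approximator, the *critic*, and the fitting errors accumulate over the iterations. The question is how large these errors may be before stability is lost.

Heydari [1] studied this question for approximate VI (AVI), with errors bounded by $c$ times the state cost and an initial value function bounded by $\gamma$ times the state cost. His conditions for a fixed policy and for an evolving policy are, respectively,

$$c<1+2\gamma-\sqrt{4\gamma^2+4\gamma},\qquad c<1+4\gamma-\sqrt{16\gamma^2+8\gamma}. \tag{1}$$

For large $\gamma$ these bounds behave like $1/(4\gamma)$ and $1/(8\gamma)$. His analysis was later used in predictive control [5]. Other guarantees concern the policy returned when a stopping test is met [3], [6], [8], and AVI is analyzed under different hypotheses in [7].

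The closest quantitative result is due to He, Shi, van den Boom and De Schutter [9, Corollary 1]. For a fixed policy and piecewise affine dynamics, they obtain the suboptimality factor $(1-\zeta)/(1-2\zeta\gamma)$ under hypotheses that include $2\zeta\gamma<1$, where $\zeta$ measures the error of the critic. A sufficient condition of size $1/(2\gamma)$ for a fixed policy therefore has a precedent. The aim here is to find the exact limits and then to pass them. The contributions are as follows.

1. Both conditions in (1) can be replaced by $c\le 1/(2\gamma-1)$ (Theorem 1). Every larger $c$ permits instability, for every update schedule that ever leaves the first policy (Theorem 2).
2. If the problem and the critics are smooth at the origin, the exact threshold for local stability is $c\le1/\sqrt\gamma$ (Theorem 3).
3. With the same critics, a different control rule is stabilizing on the whole range $c<1$, with no hypothesis involving $\gamma$. Its cost is at most $(1+c)/(1-c)$ times the exact VI iterate (Theorem 4).
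4. For a controller that cycles through $\ell$ policies, the exact threshold is found. It tends to one as $\ell$ grows (Theorem 5).

Several ideas are borrowed. Enclosing AVI between exact iterations comes from [3], [4], the use of $\gamma$ as a contraction constant from [4], [10], and the comparison of greedy and exact minimizers from [11]. Minima of several value functions are used in rollout and predictive control, typically with each function satisfying a Lyapunov inequality [12]. Here the individual critics need not satisfy one. Cycling through the last policies is due to Scherrer and Lesner, who proved tight performance bounds for discounted problems [13], [14]. Second-order insensitivity and local robustness are known in linear-quadratic control [15], [16], and the estimate used for Theorem 3 is a variant of the Kantorovich inequality.

Section II states the problem and Section III describes the iteration. Section IV treats the greedy policies and Section V the modified controllers. Numerical values are compared in Section VI, and Section VII concludes.

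## II. PROBLEM FORMULATION

Consider the system and cost

$$x_{k+1}=f(x_k,u_k),\qquad J=\sum_{k=0}^\infty U(x_k,u_k),\qquad U(x,u)=Q(x)+R(u). \tag{2}$$

The map $f:\mathbb R^n\times\mathbb R^m\to\mathbb R^n$ is continuous with $f(0,0)=0$. The functions $Q$ and $R$ are continuous and positive definite. We take $R$ to be radially unbounded, which in particular ensures that the greedy minima below are attained. The optimal cost is denoted by $V^*$, and the cost of a policy $h$ by $V_h$. Both take values in $[0,\infty]$. The critics are trained on a compact neighborhood $\Omega$ of the origin, and $\mathbb N=\{0,1,\dots\}$.

**Definition 1.** *A policy $h:\mathbb R^n\to\mathbb R^m$ is admissible if $h(0)=0$ and the restrictions of $h$ and $V_h$ to $\Omega$ are finite and continuous.*

**Definition 2.** *A neighborhood $\mathcal B$ of the origin is an estimation of the region of attraction (EROA) if every closed loop trajectory with $x_0\in\mathcal B$ stays in $\Omega$ and tends to the origin.*

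## III. VALUE ITERATION STARTED FROM AN ADMISSIBLE POLICY

Write $TV(x):=\inf_u\big(U(x,u)+V(f(x,u))\big)$. Given an admissible policy $h^{-1}$, exact VI is defined by $V^0:=V_{h^{-1}}$ and $V^{i+1}:=TV^i$. Since $V^i$ is the infimum of the costs of controls that follow $h^{-1}$ from time $i$ onward,

$$Q\le V^*\le V^{i+1}\le V^i. \tag{3}$$

AVI produces critics $\hat V^i:\mathbb R^n\to\mathbb R$ satisfying, for $x\in\Omega$,

$$\hat V^0(x)=U(x,h^{-1}(x))+\hat V^0\big(f(x,h^{-1}(x))\big)+\epsilon^{-1}(x), \tag{4}$$

$$\hat V^{i+1}(x)=T\hat V^i(x)+\epsilon^i(x). \tag{5}$$

The greedy policies are

$$\hat h^i(x)\in\arg\min_u\big(U(x,u)+\hat V^i(f(x,u))\big), \tag{6}$$

with any choice among the minimizers. A *schedule* is a map $\sigma:\mathbb N\to\mathbb N$, and it defines the control $u_k=\hat h^{\sigma(k)}(x_k)$. Constant schedules give fixed policies. Non-decreasing schedules also include the evolving policies of [1], in which each $\hat h^i$ is applied for some number $M_i\in\mathbb N$ of steps.

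**Assumption 1.** *The critics are lower semicontinuous, and $\hat V^0$ is continuous and zero at the origin. For some $c\in[0,1)$, $|\epsilon^i|\le cQ$ on $\Omega$ for all $i\ge-1$.*

**Assumption 2.** *For some $r>0$, $V^*\ge r$ outside the interior of $\Omega$, and $\hat V^i\ge(1-c)r$ outside $\Omega$ for all $i$.*

**Assumption 3.** *For some $\gamma>1$, $V^0\le\gamma Q$ on $\Omega$.*

Assumptions 1 and 3 are those of [1], with less continuity required. Assumption 2 plays the role of the sublevel set conditions in [1, Theorems 2 and 4]. It is stated explicitly because (6) evaluates the critics outside $\Omega$, where (4) and (5) give no information. Its second part can be enforced during learning by replacing each critic outside $\Omega$ with $\max\{\hat V^i,(1-c)r\}$. That part is automatic if $\hat V^0\ge0$ and the recursions and error bounds hold on all of $\mathbb R^n$, since induction then gives $\hat V^i\ge(1-c)V^i$.

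Define

$$\Phi^i:=\min\{V^i,r\},\qquad \mathcal B^i:=\{x:V^i(x)<r\}.$$

Then $\mathcal B^i\subset\mathcal B^{i+1}\subset\Omega$. The function $\Phi^0$ is continuous, because it is continuous on $\Omega$ and equals $r$ outside the interior of $\Omega$. Moreover,

$$\Phi^{i+1}(x)=\min\Big\{r,\ \min_{u:\,R(u)\le r}\big(U(x,u)+\Phi^i(f(x,u))\big)\Big\},$$

and the inner minimum is over a compact set. Hence every $\Phi^i$ is continuous. Also, every $x\in\mathcal B^{i+1}$ has an *exact minimizer* $u^*$, meaning

$$V^{i+1}(x)=U(x,u^*)+V^i(y),\qquad y:=f(x,u^*)\in\mathcal B^i. \tag{7}$$

The following constants are used throughout:

$$\kappa:=\frac{1+c}{1-c},\qquad \mu:=1-\frac1\gamma,\qquad \rho:=\kappa\mu .$$

Note that $\rho\le1$ if and only if $c\le1/(2\gamma-1)$. Under Assumption 3, (3) and (7) give

$$V^i(y)\le V^{i+1}(x)-Q(x)\le\mu V^{i+1}(x). \tag{8}$$

## IV. STABILITY ANALYSIS OF THE GREEDY POLICIES

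In [1] the critics serve as Lyapunov functions, and their lack of monotonicity in $i$ has to be estimated. We use the exact iterates instead. They are monotone, so a policy update causes no loss. The first lemma is a local form of the enclosure in [1], [3].

**Lemma 1.** *Under Assumptions 1 and 2, $\hat V^i\ge(1-c)\Phi^i$ on $\mathbb R^n$ and $\hat V^i\le(1+c)V^i$ on $\mathcal B^i$.*

*Proof*: On $\Omega$ one has $(1-c)U\le U+\epsilon^i\le(1+c)U$. Outside $\Omega$, the lower bound is Assumption 2.

Let $i=0$ and follow $h^{-1}$ from $x\in\Omega$. If the trajectory stays in $\Omega$, it tends to the origin, since its cost is finite and $\Omega$ is compact. Summing (4) then gives $(1-c)V^0(x)\le\hat V^0(x)\le(1+c)V^0(x)$. This case covers all $x\in\mathcal B^0$, because $V^0$ does not increase along the trajectory. If the trajectory first leaves $\Omega$ at time $k$, then $\hat V^0(x)\ge\hat V^0(x_k)\ge(1-c)r$.

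Assume the claim for $i$. On $\Omega$, (5) gives $\hat V^{i+1}\ge(1-c)T\Phi^i\ge(1-c)\Phi^{i+1}$. On $\mathcal B^{i+1}$, (7) gives

$$\hat V^{i+1}(x)\le(1+c)U(x,u^*)+\hat V^i(y)\le(1+c)V^{i+1}(x).\qquad\square$$

**Lemma 2.** *Let Assumptions 1–3 hold. If $x\in\mathcal B^{i+1}$, $u=\hat h^i(x)$, and $u^*$ is as in (7), then*

$$\hat V^i(f(x,u))+R(u)+cR(u^*)\le(1+c)\big(V^{i+1}(x)-Q(x)\big)\le(1-c)\rho V^{i+1}(x). \tag{9}$$

*Proof*: By (6) and Lemma 1,

$$R(u)+\hat V^i(f(x,u))\le R(u^*)+\hat V^i(y)\le R(u^*)+(1+c)V^i(y).$$

Add $cR(u^*)$ to both sides and apply (7) and (8). $\square$

Along a trajectory, put $v_k:=V^{\sigma(k)+1}(x_k)$. When $v_k<r$, let $u_k^*$ and $y_k$ be given by (7) with $x=x_k$ and $i=\sigma(k)$, and put $\delta_k:=R(u_k)+cR(u_k^*)$. The next lemma handles the borderline case in which (9) gives no contraction.

**Lemma 3.** *Let Assumptions 1–3 hold with $c>0$. If $v_k<r$ and $\sigma(k+1)\ge\sigma(k)-1$ for all $k$, and $\delta_k\to0$, then $x_k\to0$.*

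*Proof*: Let $j\ge i$ and $x\in\mathcal B^j$. Follow exact minimizers for $i$ steps, reaching $z\in\mathcal B^{j-i}$. By (8), $Q(z)\le V^{j-i}(z)\le\mu^ir$. Using the same controls to bound $V^i(x)$ gives

$$V^i(x)\le V^j(x)+V^0(z)\le V^j(x)+\gamma\mu^ir.$$

Thus $0\le\Phi^i-\Phi^j\le\gamma\mu^ir$ everywhere. The functions $\Phi^i$ are continuous, constant outside $\Omega$, and uniformly Cauchy. They are therefore uniformly equicontinuous.

Since $\delta_k\to0$, both $u_k$ and $u_k^*$ tend to zero. As $x_k\in\Omega$, it follows that $|x_{k+1}-y_k|\to0$. By (3) and (8),

$$v_{k+1}\le\Phi^{\sigma(k)}(x_{k+1})\le\Phi^{\sigma(k)}(y_k)+o(1)\le\mu v_k+o(1).$$

Hence $Q(x_k)\le v_k\to0$, and $x_k\to0$ by compactness of $\Omega$. $\square$

**Theorem 1.** *Let Assumptions 1–3 hold, let $\sigma$ be non-decreasing, and let*

$$c\le\frac1{2\gamma-1}. \tag{10}$$

*Then the origin is asymptotically stable, and $\mathcal B^{\sigma(0)+1}$ is an EROA. This set contains $\{x:\hat V^{\sigma(0)}(x)<(1-c)r\}$. If (10) is strict, every trajectory starting in $\mathcal B^{\sigma(0)+1}$ satisfies*

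$$Q(x_k)\le\gamma\rho^kQ(x_0),\qquad J\le\frac{1-c}{1-(2\gamma-1)c}\,V^{\sigma(0)+1}(x_0). \tag{11}$$

*Proof*: Suppose $v_k<r$. Lemmas 1 and 2 give $\Phi^{\sigma(k)}(x_{k+1})\le\rho v_k<r$. Therefore $v_{k+1}\le V^{\sigma(k)}(x_{k+1})=\Phi^{\sigma(k)}(x_{k+1})$, and

$$v_{k+1}+\frac{\delta_k}{1-c}\le\kappa\big(v_k-Q(x_k)\big)\le\rho v_k. \tag{12}$$

By induction, a trajectory starting in $\mathcal B^{\sigma(0)+1}$ stays in $\Omega$ and satisfies $Q(x_k)\le v_k\le\rho^kv_0\le\gamma\rho^kQ(x_0)$. This proves stability, and it proves convergence if $\rho<1$. If $\rho=1$, then $c>0$ and (12) gives $\sum_k\delta_k<\infty$, so Lemma 3 yields convergence. The stated inclusion follows from Lemma 1.

Finally, let $\rho<1$ and put

$$\alpha:=\kappa-(\kappa-1)\gamma=\frac{1-(2\gamma-1)c}{1-c}\in(0,1].$$

From (12) and $v_k\le\gamma Q(x_k)$,

$$v_k-v_{k+1}\ge\kappa Q(x_k)-(\kappa-1)v_k+R(u_k)\ge\alpha U(x_k,u_k).$$

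Summation gives the cost bound. $\square$

The next result shows that Theorem 1 cannot be improved, however slowly or quickly the policy is updated. The one excluded schedule, $\sigma\equiv0$, is stabilizing for all $c<1$ by Theorem 4 below.

**Theorem 2.** *Let $\gamma>1$, $c\in(0,1)$ and $\lambda\in(\mu,\rho)$, and let $\sigma\not\equiv0$ be non-decreasing. There is a problem, with continuous critics satisfying Assumptions 1–3, in which initial states arbitrarily close to the origin generate trajectories with*

$$\liminf_{k\to\infty}\lambda^{-k}Q(x_k)>0 .$$

*In particular, if $c>1/(2\gamma-1)$, the origin can be unstable. If $c<1/(2\gamma-1)$, the rate $\rho$ in (11) is best possible, and so is the cost factor when $\sigma(0)\ge1$.*

*Proof*: For $\eta>0$ put $g:=\gamma-1-\eta$ and $p:=1-c+\eta+(1-c)g$. Choose $\eta$ so small that $g>0$ and

$$\eta+(1-c)g<\lambda p<\eta+(1+c)g. \tag{13}$$

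This is possible because (13) reduces to $\mu<\lambda<\rho$ at $\eta=0$.

Let $M$ be the number of times $k$ with $\sigma(k)=0$. The state is $x=(a,b,d,z_1,\dots,z_M)$ and the control is scalar. With $w:=\min\{|u|,|a|\}$ and $z_{M+1}:=0$, let

$$a^+=\lambda(|a|-w)+\mu|z_1|,\qquad b^+=gw,\qquad d^+=\mu d,\qquad z_l^+=\mu z_{l+1}.$$

The coordinate $d$ acts as a clock, and $z$ delays the motion until $\hat h^0$ is no longer in use. Take $Q=\|x\|_1$, $R=\eta|u|$ and $h^{-1}=|a|$. Then

$$V^0=|b|+\gamma\big(|a|+|d|+\|z\|_1\big)\le\gamma Q.$$

Fix $d_0>0$. For $k\ge M$ define $a_k:=\lambda^{k-M}$, $d_k:=\mu^kd_0$ and $\tau_k:=ga_k/d_{k+1}$. The $\tau_k$ increase strictly to infinity and $\sigma$ is non-decreasing. Hence there are continuous functions $\beta_j:[0,\infty]\to[0,2c]$, with $\beta_0\equiv0$, such that for all $k\ge M$,

$$\beta_j=2c\ \text{ on }[0,\tau_k]\ \text{ if }\sigma(k)\le j,\qquad \beta_j=0\ \text{ on }[\tau_k,\infty]\ \text{ if }\sigma(k)>j.$$

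Let $\psi_j(x):=\beta_j(|b|/|d|)\,|b|$, with value zero when $b=0$. This function is continuous. Set

$$\epsilon^{j-1}:=-cQ+\psi_j,\qquad j\in\mathbb N,$$

so that $|\epsilon^{j-1}|\le cQ$. Let $\hat V^0$ be the cost of $h^{-1}$ for the utility $U-cQ$, and define the other critics by (5) on the whole space. They are continuous, positively homogeneous, and at least $(1-c)Q$. Thus Assumptions 1–3 hold with $\Omega=\{Q\le r\}$, for any $r>0$.

On the invariant subspace $z=0$, define

$$L(x):=p|a|+(1-c)\big(|b|+\gamma|d|\big).$$

There $\hat V^0=L$, and the first inequality in (13) gives $TL-cQ=L$, with minimizer $u=|a|$. Induction on $j$ yields

$$\hat V^j\ge L+\psi_j,\quad\text{with equality when }a=0. \tag{14}$$

Let $\bar x_k:=(a_k,0,d_k,0)$ and $j:=\sigma(k)\ge1$, where $k\ge M$. Since $\sigma(k+1)>j-1$, one has $\beta_{j-1}(\tau_{k+1})=0$. Inserting $u=a_{k+1}$ in (5) and using (14) therefore gives $\hat V^j(\bar x_{k+1})=L(\bar x_{k+1})$. Since $\beta_j=2c$ on $[0,\tau_k]$, (14) also gives

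$$R(u)+\hat V^j(f(\bar x_k,u))\ge\lambda p(a_k-w)+\big(\eta+(1+c)g\big)w+(1-c)\gamma d_{k+1},$$

and equality holds at $u=0$. By the second inequality in (13), $u=0$ is the unique minimizer. So $\hat h^{\sigma(k)}$ takes $\bar x_k$ to $\bar x_{k+1}$.

Start with $d=d_0$ and $z_M=\mu^{-M}$ (or $a=1$ if $M=0$), all other coordinates being zero. Then $x_k=\bar x_k$ for $k\ge M$, so $Q(x_k)\ge\lambda^{k-M}$. By homogeneity, every positive multiple of this trajectory is also a trajectory. If $\rho>1$, taking $\lambda>1$ gives instability.

If $\rho<1$ and $M=0$, then

$$\frac{J}{V^{\sigma(0)+1}(x_0)}\ge\frac1{(1-\lambda)\gamma(1+d_0)}.$$

As $\lambda\to\rho$ and $d_0\to0$, this tends to $1/(\gamma(1-\rho))$, which is the factor in (11). $\square$

The example can be given quadratic costs by substituting $s|s|$ for each state and control coordinate $s$. Its lack of smoothness, however, matters. The next theorem applies, for instance, to polynomial critics.

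**Theorem 3.** *Let Assumptions 1–3 hold, and let $f$ and $h^{-1}$ be differentiable at the origin. Suppose that*

$$Q(x)=x^T\mathsf Qx+o(|x|^2),\quad R(u)=u^T\mathsf Ru+o(|u|^2),\quad \hat V^i(x)=x^T\hat P_ix+o(|x|^2),$$

*with symmetric matrices and $\mathsf Q,\mathsf R\succ0$.*

*(a) If $c\le1/\sqrt\gamma$, every $\hat h^i$ is locally exponentially stabilizing. If in addition $f$ and $h^{-1}$ are linear and the remainders vanish, every non-decreasing schedule gives global exponential stability.*

*(b) For every $\gamma>1$ and $c\in(1/\sqrt\gamma,1)$, there is such a linear-quadratic problem in which some $\hat h^i$ is destabilizing.*

*Proof*: (a) Let $Ax+Bu$ be the linearization of $f$. Let $K_ix$ minimize $u^T\mathsf Ru+(Ax+Bu)^T\hat P_i(Ax+Bu)$, and let $\mathcal T$ denote the Riccati map of $(A,B,\mathsf Q,\mathsf R)$.

The critics are nonnegative by Lemma 1, so $R(\hat h^i(x))\le\hat V^i(f(x,0))=O(|x|^2)$. Hence $\hat h^i(x)=O(|x|)$. For controls of this size, the objective in (6) differs by $o(|x|^2)$ from its quadratic part, which is strongly convex in $u$. Therefore

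$$\hat h^i(x)=K_ix+o(|x|),\qquad T\hat V^i(x)=x^T\mathcal T(\hat P_i)x+o(|x|^2). \tag{15}$$

It follows that the forms $x^T\hat P_ix$ satisfy (4) and (5) for the linearized problem, with the same $c$.

Every partial sum of the cost of $h^{-1}$ is at most $\gamma Q$ on $\Omega$. Taking quadratic parts shows that the linearized initial policy has a finite cost matrix $P_0\preceq\gamma\mathsf Q$. Put $P_{i+1}:=\mathcal T(P_i)$. Apply (3) and Lemma 1 to the linearized problem on the ellipsoid $x^T\mathsf Qx\le r$. By homogeneity,

$$\mathsf Q\preceq P_{i+1}\preceq P_i\preceq\gamma\mathsf Q,\qquad -cP_i\preceq\hat P_i-P_i\preceq cP_i. \tag{16}$$

Choose $\nu\in(0,1)$ with $(1-\nu)B^TP_0B\preceq\nu\mathsf R$. For $H:=\mathsf R+B^TP_iB$ one then has $B^TP_iB\preceq\nu H$. Write $\|x\|_P^2:=x^TPx$. Let $u=K_ix$ and $x^+=Ax+Bu$, let $u^*$ be the minimizer associated with $P_i$, and put $\tilde u:=u-u^*$. The two first-order conditions give $H\tilde u=B^T(P_i-\hat P_i)x^+$. By (16),

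$$\|\tilde u\|_H^2\le c\|B\tilde u\|_{P_i}\|x^+\|_{P_i}\le c\sqrt\nu\,\|\tilde u\|_H\|x^+\|_{P_i}.$$

Completing the square gives

$$\|x\|_{\mathsf Q}^2+\|u\|_{\mathsf R}^2+\|x^+\|_{P_i}^2=\|x\|_{P_{i+1}}^2+\|\tilde u\|_H^2.$$

Combining these relations with $P_{i+1}\preceq\gamma\mathsf Q$,

$$\|x^+\|_{P_i}^2\le\frac{1-1/\gamma}{1-\nu c^2}\,\|x\|_{P_{i+1}}^2. \tag{17}$$

The factor is independent of $i$, and it is less than one when $c^2\le1/\gamma$. By (16), $A+BK_i$ is a contraction for $\|\cdot\|_{P_i}$, so (15) gives local exponential stability. In the linear-quadratic case, (16) and (17) show that $\|x_k\|^2_{P_{\sigma(k)+1}}$ decays geometrically.

(b) Let $n=2N$, and let $S$ be the shift with $Se_l=e_{l+1}$ for $l<n$ and $Se_n=0$. Take

$$A=\sqrt\mu\,S,\qquad B=e_1,\qquad \mathsf Q=I,\qquad \mathsf R=1/N,\qquad h^{-1}=0.$$

With $\gamma_j:=\sum_{l=0}^{j-1}\mu^l$, which increases to $\gamma$, one has $P_0=\operatorname{diag}(\gamma_n,\dots,\gamma_1)\preceq\gamma I$. Define

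$$q:=\gamma_N^{-1/2}\sum_{l=1}^N\mu^{(l-1)/2}e_{l+1},\qquad \Delta:=-c\,(e_1e_1^T-qq^T)-\sqrt{1-c^2}\,(e_1q^T+qe_1^T).$$

Since $e_1$ and $q$ are orthonormal, $\|\Delta\|=1$. Put $\Delta_j:=S^j\Delta(S^j)^T$ and fix $i\ge N$. Let $\epsilon^{i-1-j}(x)=c\,x^T\Delta_jx$ for $0\le j<N$, and let all other errors be zero. Assumptions 1–3 hold with $\Omega=\{Q\le r\}$.

If $Pe_1$ is parallel to $e_1$, then $B^TPA=0$ and $\mathcal T(P)=I+\mu S^TPS$. In particular $\mathcal T(P_0)=P_0$. For $1\le j<N$ one has $\Delta_je_1=0$ and $S^T\Delta_jS=\Delta_{j-1}$. Induction from $j=N$ down to $j=0$ gives

$$\hat P_{i-j}=P_0+c\gamma_{N-j}\Delta_j.$$

Consequently,

$$K_i=G\sum_{l=1}^N\mu^{(l-1)/2}e_l^T,\qquad G:=\frac{c\sqrt{\mu(1-c^2)\gamma_N}}{1/N+\gamma_{2N}-c^2\gamma_N}.$$

The vector with entries $(\sqrt\mu/\xi)^{l-1}$ is an eigenvector of $A+BK_i$ with eigenvalue $\xi>0$ whenever

$$\xi=G\sum_{l=0}^{N-1}(\mu/\xi)^l.$$

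The right side is non-increasing in $\xi$. Its value at $\xi=1$ is $G\gamma_N$, which tends to $c\sqrt{(\gamma-1)/(1-c^2)}$ as $N\to\infty$. This limit exceeds one because $c^2\gamma>1$. For large $N$ there is thus an eigenvalue $\xi>1$. $\square$

## V. STABILITY ANALYSIS OVER THE WHOLE ERROR RANGE

Theorems 2 and 3 limit what the rule (6) can achieve. The learning stage itself need not be changed to do better. Define the *envelope* of the critics and its greedy policy by

$$W^i:=\min_{0\le j\le i}\hat V^j,\qquad \tilde h^i(x)\in\arg\min_u\big(U(x,u)+W^i(f(x,u))\big). \tag{18}$$

To evaluate $\tilde h^i(x)$, one solves (6) for each stored critic and applies the minimizer with the lowest objective value.

**Theorem 4.** *Let Assumptions 1 and 2 hold, with any $c\in[0,1)$. Let $u_k=\tilde h^{\sigma(k)}(x_k)$ with $\sigma$ non-decreasing. Then the origin is asymptotically stable, and $\{x:W^{\sigma(0)+1}(x)<(1-c)r\}$ is an EROA. On this set,*

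$$J\le\frac{W^{\sigma(0)+1}(x_0)}{1-c}\le\frac{1+c}{1-c}\,V^{\sigma(0)+1}(x_0). \tag{19}$$

*The factor $(1+c)/(1-c)$ cannot be reduced, and convergence can fail at $c=1$.*

*Proof*: On $\Omega$, (4) gives $T\hat V^0\le\hat V^0+cQ$, and (5) gives $T\hat V^j\le\hat V^{j+1}+cQ$. Because the dynamics are deterministic, $T$ commutes with finite minima. Hence

$$TW^i=\min_{0\le j\le i}T\hat V^j\le W^{i+1}+cQ\quad\text{on }\Omega.$$

The envelopes are non-increasing in $i$. So whenever $x_k\in\Omega$,

$$W^{\sigma(k+1)+1}(x_{k+1})+(1-c)U(x_k,u_k)\le W^{\sigma(k)+1}(x_k). \tag{20}$$

By Lemma 1 and (3), $W^j\ge(1-c)\Phi^j\ge0$. In particular, $\{W^j<(1-c)r\}\subset\mathcal B^j\subset\Omega$. By induction, a trajectory starting in the stated set stays in $\Omega$ and satisfies (20) for all $k$. Summing (20) gives the first inequality in (19), and Lemma 1 gives the second. Finiteness of $J$ implies $x_k\to0$. Also $(1-c)Q(x_k)\le W^{\sigma(0)+1}(x_0)\le\hat V^0(x_0)$. Since $\hat V^0$ is continuous and zero at the origin, this proves stability and shows that the stated set is a neighborhood of the origin.

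For optimality of the factor, let $x=(a,b,d)$, $w=\min\{|u|,|a|\}$, $g>0$, and

$$f=\big(0,\ gw,\ \kappa g(|a|-w)\big),\quad U=\|x\|_1+|u|,\quad h^{-1}=|a|,\quad \epsilon^i=c|b|-c|d|.$$

On $a=0$ every critic equals $(1+c)|b|+(1-c)|d|$. So $W^i(f(x,u))=(1+c)g|a|$ does not depend on $u$, and $\tilde h^i=0$. From $(a,0,0)$ the cost is $(1+\kappa g)|a|$, while $V^{i+1}\le V^0=(2+g)|a|$. The ratio $(1+\kappa g)/(2+g)$ tends to $\kappa$ as $g\to\infty$.

For $c=1$, take $f=x+u$, $U=x^2+u^2$, $h^{-1}=-x$ and $\epsilon^i=-x^2$. Then $W^i=\hat V^i=x^2/(i+1)$, and $\tilde h^i$ multiplies the state by $(i+1)/(i+2)$. For $\sigma(k)=2^k$, the product of these factors has a positive limit. $\square$

The envelope requires all critics to be stored. Bounded memory suffices if the cyclic rule of [13] is used. Given $\ell\ge1$ and integers $\ell-1\le i_0\le i_1\le\cdots$, define the *$\ell$-cyclic schedule*

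$$\sigma(j\ell+t):=i_j-t,\qquad j\in\mathbb N,\quad 0\le t<\ell.$$

Each block of $\ell$ steps applies $\ell$ consecutive greedy policies (6), newest first. Put

$$\theta:=\frac{\kappa(\gamma-1)}{1+\kappa(\gamma-1)}\in(0,1).$$

**Theorem 5.** *Let Assumptions 1–3 hold. If*

$$\rho\,\theta^{\ell-1}\le1, \tag{21}$$

*then every $\ell$-cyclic schedule makes the origin asymptotically stable, with EROA $\{x:V^{i_0+1}(x)<r/\max\{1,\rho\}\}$. Conversely, if $(c,\gamma,\ell)$ violates (21), then for every $i\ge\ell$ there is a problem satisfying Assumptions 1–3 that is unstable under the schedule with $i_j\equiv i$.*

*Proof*: Put $s_k:=\hat V^{\sigma(k)}(x_{k+1})$. Consider a block starting at time $k_0$ with $v_{k_0}<r/\max\{1,\rho\}$. By Lemma 2,

$$s_{k_0}+\delta_{k_0}\le(1-c)\rho v_{k_0}<(1-c)r.$$

At a later time $k$ of the block, $s_{k-1}=\hat V^{\sigma(k)+1}(x_k)$. If $s_{k-1}<(1-c)r$, then Lemma 1 gives $v_k\le s_{k-1}/(1-c)<r$. Lemma 2 and (5) then give

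$$s_k+\delta_k\le(1+c)(\gamma-1)Q(x_k),\qquad s_{k-1}\ge s_k+(1-c)Q(x_k).$$

Eliminating $Q(x_k)$ yields $s_k+(1-\theta)\delta_k\le\theta s_{k-1}$. In particular $s_k<(1-c)r$, so the argument continues through the block. At its end, Lemma 1 and (3) give $(1-c)v_{k_0+\ell}\le s_{k_0+\ell-1}$. Therefore

$$(1-c)v_{k_0+\ell}+(1-\theta)\theta^{\ell-1}\sum_{k=k_0}^{k_0+\ell-1}\delta_k\le(1-c)\rho\theta^{\ell-1}v_{k_0}.$$

Under (21) this can be repeated for every block. It gives $v_k\le\max\{1,\rho\}v_0<r$ for all $k$, which proves stability, and it gives $\sum_k\delta_k<\infty$. If (21) is strict, $v_k$ decays geometrically. If equality holds, then $c>0$ and Lemma 3 gives convergence.

Now suppose that (21) fails. Then $\rho>1$ and $\theta>\mu$. Choose $\lambda_0,\dots,\lambda_{\ell-2}\in(\mu,\theta)$ and $\lambda_{\ell-1}\in(\mu,\rho)$ with product greater than one. Let $g$ and $p$ depend on $\eta$ as in Theorem 2, and put $\bar p:=1-c+\eta+(1+c)g$. For small $\eta>0$,

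$$\begin{aligned}&\lambda_tp>\eta+(1-c)g\quad(0\le t<\ell),\\ &\lambda_t\bar p<\eta+(1+c)g\quad(0\le t<\ell-1),\qquad \lambda_{\ell-1}p<\eta+(1+c)g.\end{aligned} \tag{22}$$

Take the state $(a^{(0)},\dots,a^{(\ell-1)},b)$ and $u\in\mathbb R^\ell$, with superscripts modulo $\ell$. With $w^{(t)}:=\min\{|u^{(t)}|,|a^{(t)}|\}$, let

$$(a^{(t+1)})^+=\lambda_t\big(|a^{(t)}|-w^{(t)}\big),\qquad b^+=g\sum_tw^{(t)}.$$

Let $U=\|x\|_1+\eta\|u\|_1$ and $h^{-1}=(|a^{(t)}|)_t$, so that $V^0=\gamma\|a\|_1+|b|$. Set $\epsilon^{j-1}=-cQ$ for $j\le i-\ell$, and $\epsilon^{j-1}=-cQ+2c|b|$ otherwise. The assumptions hold with $\Omega=\{Q\le r\}$.

The critics are $\hat V^j=\sum_tp_{j,t}|a^{(t)}|+q_j|b|$, where $q_j=1-c$ for $j\le i-\ell$, $q_j=1+c$ otherwise, and

$$p_{0,t}=p,\qquad p_{j+1,t}=1-c+\min\{\lambda_tp_{j,t+1},\ \eta+gq_j\}.$$

Thus $p_{j,t}\le\bar p$ always, and by (22), $p_{j,t}=p$ for $j\le i-\ell+1$. Using (22) again, $\lambda_tp_{i-t,t+1}<\eta+gq_{i-t}$ for $0\le t<\ell$. So $\hat h^{i-t}$ selects $u=0$ on the $a^{(t)}$ axis. Every state on the positive $a^{(0)}$ axis is therefore multiplied by $\prod_t\lambda_t>1$ in each block. $\square$

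For $\ell=1$, (21) is (10). For any $c<1$, it holds as soon as $\ell\ge1+\ln\rho/\ln(1/\theta)$.

## VI. NUMERICAL ANALYSIS

The bounds are evaluated here with the constants $\gamma=24.13$ and $c=0.0021$ reported in [1] for the Van der Pol oscillator. Those constants are sample-based estimates. Assumption 2 is taken to hold, and no new simulation is performed.

| Controller | Result | Threshold for $c$ (rounded) |
|---|---|---|
| Evolving greedy policy | [1, Theorem 3] | 0.0051 |
| Fixed greedy policy | [1, Theorem 2] | 0.0102 |
| Fixed or evolving greedy policy | Theorem 1 | 0.0212 |
| Fixed greedy policy, smooth data, local stability | Theorem 3 | 0.2036 |
| Fixed or evolving envelope policy | Theorem 4 | 1 |

By Theorem 5, cycling through $6$ policies tolerates $c=0.1$, and cycling through $75$ tolerates $c=0.5$. At $c=0.0021$, the cost factor is about $1.108$ in (11) and about $1.004$ in (19).

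Large errors do occur in applications. The rendezvous study in [5] reports $c=0.33$. This value violates both conditions in (1) for every $\gamma\ge1$, but it lies within the range of Theorem 4.

## VII. CONCLUSIONS

The largest error level that guarantees stability of the greedy policies of AVI is $1/(2\gamma-1)$, and updating the policy online does not reduce it. Smoothness raises the threshold for local stability to $1/\sqrt\gamma$. Controlling with the envelope of the critics extends the guarantee to every $c<1$, without Assumption 3. These thresholds are exact over all problems and error sequences with the given constants, so a particular problem may tolerate more. Theorem 3 does not estimate the region of attraction for nonlinear systems, and the dimension of its counterexample grows as $c$ approaches the threshold.
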